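\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\hR}{\widehat R}

\title{Short proofs of the size-Ramsey bounds for relaxed $\ell$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Fox, Ji and Ma showed that for
$\ell+1\le k\le 2\ell-2$ and all large $n$ there is an $n$-vertex
$k$-uniform relaxed $\ell$-tree $\cT$ with
\[
\hR_k(\cT)\ge 2^{c_{k,\ell}\,n^{1-1/(2\ell-k)}}
\]
in which distinct edges share at most $2\ell-k-1$ vertices. We give a short,
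self-contained proof. The tree is written down explicitly, and the bound is
read off from one inequality in the number of edges of the host.

Ji and Ma also showed that the size-Ramsey number is polynomial when
$k\ge2\ell$. We replace their argument by an induction on the number of edges.
It gives the sharper bound $R_k(\cT)\le(m+1)n$ for every relaxed $\ell$-tree
with $n$ vertices and $m$ edges.
\end{abstract}

\section{Introduction}

Let $\cG$ and $\cH$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}. The
notation $\cH\longrightarrow_k\cG$ means that, however the edges of $\cH$ are
colored red and blue, one color class contains a copy of $\cG$, not
necessarily induced. With $K_N^{(k)}$ denoting the complete $k$-graph of order
$N$, the \emph{Ramsey number} and \emph{size-Ramsey number} of $\cG$ are
\[
R_k(\cG)=\min\{N:K_N^{(k)}\longrightarrow_k\cG\},\qquad
\hR_k(\cG)=\min\{|E(\cH)|:\cH\longrightarrow_k\cG\}.
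\]

For graphs, the second parameter is due to Erd\H os, Faudree, Rousseau and
Schelp~\cite{EFRS}. It is linear in the order for paths~\cite{Beck} and for
trees of bounded degree~\cite{FP}, but not for all graphs of bounded
degree~\cite{RS}. Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR} extended it to
hypergraphs, where tight paths have since received particular
attention~\cite{HKLMP,LPY}. Their paper contains two definitions of a tree.

\begin{definition}
Let $1\le\ell<k$. A $k$-graph is a \emph{relaxed $\ell$-tree} if its edges have
an ordering $e_1,\dots,e_m$, called a \emph{witnessing ordering}, in which each
set $e_j\cap(e_1\cup\dots\cup e_{j-1})$ has at most $\ell$ elements. It is an
\emph{$\ell$-tree} if the ordering can be chosen so that, in addition, for each
$j\ge2$ this set lies inside one of $e_1,\dots,e_{j-1}$.
\end{definition}

As in~\cite{JM}, these hypergraphs may be disconnected and may have isolated
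vertices. For the more restrictive notion the size-Ramsey number is polynomial.

\begin{theorem}[\cite{DLMR}]
For fixed $1\le\ell<k$, each $k$-uniform $\ell$-tree $\cT$ of order $n$ has
$\hR_k(\cT)=O(n^{\ell+1})$.
\end{theorem}

We do not use this result, but it prompted the following question.

\begin{question}[Fox; see {\cite[Question~2.6]{DLMR}}]
For fixed $2\le\ell<k$, do $k$-uniform relaxed $\ell$-trees also have
size-Ramsey number at most polynomial in their order?
\end{question}

Ji and Ma~\cite{JM} settled the question whenever $k\ne2\ell-1$. Our purpose is
to simplify the proof of their main theorem, which gives the negative half of
the answer.

\begin{theorem}[Ji and Ma~\cite{JM}]\label{thm:main}
Let $\ell\ge3$ and $\ell+1\le k\le2\ell-2$, and put $r=2\ell-k$. There is
$c_{k,\ell}>0$ with the following property. For all sufficiently large $n$,
some $k$-uniform relaxed $\ell$-tree $\cT$ with exactly $n$ vertices satisfies
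\[
\hR_k(\cT)\ge2^{c_{k,\ell}\,n^{1-1/r}}
\]
and has $|e\cap e'|\le r-1$ for all distinct edges $e,e'$.
\end{theorem}

The positive half in~\cite{JM} is the bound
$R_k(\cT)\le2\ell(\ell+1)n(2m-1)+2kn$ for $k\ge2\ell$, where $\cT$ has $n$
vertices and $m\ge1$ edges. We obtain a smaller bound, in which neither $k$ nor
$\ell$ appears.

\begin{theorem}\label{thm:poly}
Let $k\ge2\ell$. If $\cT$ is a $k$-uniform relaxed $\ell$-tree with $n$
vertices and $m$ edges, then
\[
R_k(\cT)\le(m+1)n.
\]
Consequently $R_k(\cT)=O(n^2)$ and $\hR_k(\cT)=O_k(n^{2k})$.
\end{theorem}

Let us compare the proofs with the earlier ones. The probabilistic idea behind
Theorem~\ref{thm:main} is not new. One takes a random $r$-graph, as in the
method of Erd\H os~\cite{Erdos}, and colors a $k$-set according to whether it
contains an $\ell$-clique. Kostochka and R\"odl~\cite{KR} did this for the
$4$-uniform hedgehog (see also \cite[Section~4.1]{CFR}). Ji and Ma applied the
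rule for general $k$ and $\ell$ to a sparse hedgehog, whose sparseness makes
the relevant events independent. We keep both ideas and remove the steps around
them. The proof in~\cite{JM} estimates the size of a maximal packing by double
counting, proves a coloring lemma for a complete hypergraph of suitably chosen
order, converts the resulting Ramsey bound into a size-Ramsey bound, and then
attaches further edges to correct the order. Here the tree is built from graphs
of polynomials, the familiar construction of Reed and Solomon~\cite{ReedSol},
so its edge count and intersection bound are immediate. The random choice is
made inside the given host, so the union bound is itself the size-Ramsey
inequality. That inequality is unaffected by isolated vertices, which therefore
suffice to correct the order.

For Theorem~\ref{thm:poly} the argument is different from that of~\cite{JM},
which rests on a deletion lemma for transversal numbers of links, applied
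$2m-1$ times and followed by a pigeonhole step. We observe instead that a
failed attempt to embed the tree in red supplies the last edge of a blue copy.
This is in the spirit of the standard inductive proof of Chv\'atal's theorem on
trees versus cliques~\cite{Chvatal}.

Section~2 proves Theorem~\ref{thm:main}, Section~3 proves
Theorem~\ref{thm:poly}, and Section~4 records two variations on the
construction and the case left open. We write $[t]=\{1,\dots,t\}$.

\section{Proof of Theorem~\ref{thm:main}}

In an $r$-graph, call a vertex set a \emph{clique} if all of its $r$-subsets
are edges, and \emph{independent} if none of them is.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $2\le r<\ell$. Let $n\ge k$ and $t=\lfloor(n/k)^{1/r}\rfloor$. For
each of the $t^r$ polynomials $f(x)=a_0+a_1x+\dots+a_{r-1}x^{r-1}$ with
coefficients in $[t]$, let
\[
A_f=\{(x,f(x)):x\in[\ell]\}\subseteq[\ell]\times[\ell^rt].
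\]
The union $W$ of these $\ell$-sets has at most $\ell^{r+1}t$ elements, and
$|A_f\cap A_g|\le r-1$ for $f\ne g$ because $f-g$ has at most $r-1$ roots.
Enlarge each $A_f$ to an edge by giving it $k-\ell$ new vertices of its own.
The edges cover at most $kt^r\le n$ vertices. Add isolated vertices to reach
$n$, and call the result $\cT$. Distinct edges of $\cT$ share at most $r-1$
vertices, and every ordering of the edges is witnessing.

Suppose that $\cH\longrightarrow_k\cT$ and that $\cH$ has $M$ edges. Their
union $V$ has at most $kM$ vertices. Let $G$ be the random $r$-graph on $V$ in
which each $r$-set is present independently with probability $1/2$. Color an
edge of $\cH$ red if it contains an $\ell$-vertex clique of $G$, and blue
otherwise. An edge that contains an independent $\ell$-set is then blue, since
any two of its $\ell$-subsets share at least $2\ell-k=r$ vertices.

For every outcome of $G$ there is a monochromatic copy of $\cT$. Restricting
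its embedding to $W$ gives an injection $\varphi:W\to V$ such that
\begin{center}
no $\varphi(A_f)$ is a clique (blue copy), \ or \
no $\varphi(A_f)$ is independent (red copy).
\end{center}
For a fixed injection $\varphi$, no two of the sets $\varphi(A_f)$ have a
common $r$-subset. Each of the two alternatives therefore has probability
$(1-\rho)^{t^r}$, where $\rho=2^{-\binom\ell r}$. Summing over $\varphi$ gives
\[
1\le2(kM)^{|W|}(1-\rho)^{t^r}\le(2kM)^{\ell^{r+1}t}\,e^{-\rho t^r},
\]
so $2kM\ge\exp(\rho\,t^{r-1}/\ell^{r+1})$. As $t\ge\frac12(n/k)^{1/r}$, this
yields
\[
\hR_k(\cT)\ge\frac1{2k}\exp\bigl(c_{k,\ell}\,n^{1-1/r}\bigr),
\qquad\text{where } c_{k,\ell}=\frac{\rho}{2^rk\,\ell^{r+1}}.
\]
Since $e>2$, the right-hand side exceeds $2^{c_{k,\ell}n^{1-1/r}}$ for large
$n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}

We first record what the absence of a red tree provides.

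\begin{lemma}\label{lem:stuck}
Let $\cT$ be a $k$-uniform relaxed $\ell$-tree on $n$ vertices. Suppose that
$|U|\ge n$ and that the $k$-subsets of $U$ are colored red and blue with no red
copy of $\cT$. Then there are sets $A\subseteq F\subseteq U$ with $|A|=\ell$
and $|F|=n$ such that $A\cup B$ is blue for every $(k-\ell)$-set
$B\subseteq U\setminus F$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be a witnessing ordering. Choose an injection
$\varphi:V(\cT)\to U$ that maps $e_1,\dots,e_{j-1}$ to red sets, with $j$ as
large as possible. Then $j\le m$, as there is no red copy. Let $Z$ consist of
$k-\ell$ vertices of $e_j$ that lie in no earlier edge, and put
$A=\varphi(e_j\setminus Z)$ and $F=\varphi(V(\cT))$. If $A\cup B$ were red for
some $(k-\ell)$-set $B\subseteq U\setminus F$, then redefining $\varphi$ on $Z$
so that $\varphi(Z)=B$ would increase $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
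Fix a coloring of a complete $k$-graph with no red $\cT$. We show by induction
on $j$ that every set $U$ of at least $(j+1)n$ vertices contains a blue copy of
every $k$-uniform relaxed $\ell$-tree $\cT'$ with $j$ edges and at most $n$
vertices. Taking $\cT'=\cT$ then gives $R_k(\cT)\le(m+1)n$.

The case $j=0$ is trivial. For $j\ge1$, take $A\subseteq F\subseteq U$ from
Lemma~\ref{lem:stuck}. The last edge $e$ in a witnessing ordering of $\cT'$ has
at least $k-\ell\ge\ell$ vertices that lie in no other edge. Delete $e$ and
$\ell$ of these vertices from $\cT'$. What remains is a relaxed $\ell$-tree
with $j-1$ edges, and $|U\setminus F|\ge jn$, so it has a blue copy in
$U\setminus F$. Now map the deleted vertices onto $A$. The image of $e$ is
$A\cup B$ for a $(k-\ell)$-set $B\subseteq U\setminus F$, and so it is blue as
well. This completes the induction.

Finally, $m\le n$ because every edge introduces a new vertex, and
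$\hR_k(\cT)\le\binom{R_k(\cT)}k$.
\end{proof}

\section{Concluding remarks}

The isolated vertices in Section~2 are only a convenience. There are at least
$\ell n/k-\ell^{r+1}t$ of them, a quantity that tends to infinity, so for large
$n$ they can be split into sets of sizes $k$ and $k-1$. As in~\cite{JM}, make
each set an edge, adding one fixed vertex of $W$ to those of size $k-1$. A new
edge meets the union of all other edges in at most one vertex, and adding edges
cannot decrease $\hR_k$. Thus Theorem~\ref{thm:main} also holds with a tree
that has no isolated vertices.

The proof in Section~2 works for any integer $r$ with $2\le r\le2\ell-k$.
Taking $r=2$ gives, for every pair $(k,\ell)$ in Theorem~\ref{thm:main}, a
linear $k$-partite relaxed $\ell$-tree with size-Ramsey number
$2^{\Omega(\sqrt n)}$.

Neither argument covers $k=2\ell-1$. There $r=1$, so the lower bound is a
constant, while the last edge in Section~3 may have only $\ell-1$ vertices of
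its own, one too few to cover $A$. For $(k,\ell)=(3,2)$, Allen, Boyadzhiyska
and Pavez-Sign\'e~\cite{ABP} proved a polynomial bound for the subclass of
generalized hedgehogs. We leave Fox's question open in this boundary case.

\end{document}
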